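# The sharp noise threshold for the two-speed stochastic wave–Klein–Gordon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the quadratic wave–Klein–Gordon system on $\mathbb R^3$ with distinct speeds, forced by independent Gaussian noises that are $\beta$ spatial derivatives rougher than space-time white noise. Zhao proved local well-posedness and convergence of the spectral approximations for $\beta<1/8$. We prove both for $\beta<1/2$, with Cauchy data of any positive Sobolev regularity. We also prove that this range is optimal: at $\beta=1/2$ the approximate solutions can fail to converge along every subsequence.

## 1. Results

Let $c_1\neq c_2$ be positive, let $m_1,m_2\ge0$, and put $\Box_a=\partial_t^2-c_a^2\Delta+m_a^2$. We consider, on $\mathbb R_+\times\mathbb R^3$,
$$
\Box_a u_a=u_1u_2+\xi_a,\qquad (u_a,\partial_tu_a)|_{t=0}=y_a,\qquad a=1,2. \tag{1}
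$$
Here $\xi_a=h_a(D_x)W_a$, where $W_1,W_2$ are independent space-time white noises. The profiles $h_a$ are real, even and measurable, with
$$
|h_a(k)|\lesssim\langle k\rangle^{\beta_a},\qquad \beta_a\ge0,\qquad \beta_*:=\max(\beta_1,\beta_2).
$$

A *cutoff family* consists of real even measurable functions $\pi_\Lambda$, $\Lambda\ge1$, such that for some $C_0$ we have $|\pi_\Lambda|\le C_0$, $\pi_\Lambda=1$ on $|k|\le\Lambda/C_0$, and $\pi_\Lambda=0$ on $|k|\ge C_0\Lambda$. The system $(1)_\Lambda$ is obtained by applying $\pi_\Lambda(D_x)$ to $\xi_a$ and $y_a$. No counterterm is added.

Let $B_R$ be the ball of radius $R$ about the origin, and let
$$
D_{R,T}=\{0\le t\le T,\ |x|\le R+\max(c_1,c_2)(T-t)\}.
$$
A *classical solution* of $(1)_\Lambda$ on $D_{R,T}$ is one that differs from the solution of the linear stochastic equations by a $C^2$ function. By the local energy inequality, it is unique on every such cone and on its spatial translates.

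### Previous results

The best previous result known to me is due to Zhao [1]. It assumes $m_1=0<m_2$, symbols $h_a\in S^{\beta_a}_{1,0}$, and
$$
\beta_*<\tfrac18,\qquad y_a\in H^\sigma\times H^{\sigma-1},\quad\sigma>\tfrac12+\beta_*.
$$
It gives local paracontrolled solutions, and convergence of the solutions of $(1)_\Lambda$ in $C_t\mathcal D'_x$. Optimality is left open there. A periodic two-speed system with white noise is treated in [2].

Both works build on the theory of Gubinelli, Koch and Oh [3] for the scalar equation with white noise. For scalar wave equations with rougher randomness, and the divergence of their second Picard iterate, see [4, 5, 6].

### New results

**Theorem 1.** Assume $\beta_*<1/2$ and $y_a\in H^\sigma\times H^{\sigma-1}$ for some $\sigma>0$. Let $R\ge1$. There is a random time $T_R\le1$, with $\mathbb P(T_R<T)\le C_nT^n$ for every $n$, and there are random distributions $u_1,u_2,\mathcal N$ with the following properties.

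1. For every $\varepsilon>0$,
$$
u_a\in C\big([0,T_R];H^{-\frac12-\beta_*-\varepsilon}(B_R)\big)\cap C^1\big([0,T_R];H^{-3}(B_R)\big).
$$
It has Cauchy data $y_a$, and $\Box_au_a=\mathcal N+\xi_a$ on $(0,T_R)\times B_R$.

2. For every cutoff family, $(1)_\Lambda$ has a classical solution on $D_{R,T_R}$ with probability tending to one. In probability, $u_{a,\Lambda}\to u_a$ in the above space and $u_{1,\Lambda}u_{2,\Lambda}\to\mathcal N$ in distributions. Along $\Lambda\in\mathbb N$, existence for large $\Lambda$ and both convergences hold almost surely.

3. The solution is obtained from the fixed-point equation (13). That equation has exactly one solution in the space $\mathcal Y_+$ defined below. This solution is locally Lipschitz in the Cauchy data and in three explicit stochastic distributions.

By part 2, the solution is independent of the cutoff and of the localization, and solutions for different $R$ agree on their common domain. Under the assumptions of [1], it agrees with the solution constructed there.

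**Theorem 2.** Let $h_1(k)=\langle k\rangle^{1/2}$ and $h_2=0$. Let the Cauchy data be smooth and compactly supported, and let $\phi$ be the first component of $y_2$. Fix $R\ge1$ and a cutoff family, and put
$$
\kappa=\frac1{24\pi^2c_1^2(c_2^2-c_1^2)},\qquad T_\Lambda=\Big(\frac\eta{\log\Lambda}\Big)^{1/3}.
$$
There are $C,\eta_0>0$ such that the following holds for each $\eta\in(0,\eta_0]$. With probability tending to one as $\Lambda\to\infty$, the classical solution exists on $D_{R,T_\Lambda}$ and
$$
\|u_{2,\Lambda}(T_\Lambda)-(1+\kappa\eta)\phi\|_{L^2(B_R)}\le C\eta^{3/2}.
$$
Consequently, if $\phi\not\equiv0$ on $B_R$, no subsequence of $u_{2,\Lambda}$ converges in probability in $C([0,T];\mathcal D'(B_R))$, for any $T>0$ and on any event of positive probability.

The indices may be exchanged in Theorem 2, and its profiles are smooth symbols. Thus the convergence theorem holds for all profiles of orders $(\beta_1,\beta_2)$ **if and only if $\max(\beta_1,\beta_2)<1/2$**. We do not consider renormalized equations beyond this threshold.

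### Method

Both equations have the same nonlinearity. We take its remainder as the only unknown and measure it relative to both light cones at once. Since the cones are separated, products of total regularity above $-1$ can then be defined deterministically (Lemma 6). This replaces the paracontrolled ansatz and the random operator estimates of [1].

We use the following ideas from earlier work.

- The expansion around Picard iterates follows [3, 7].
- The norms are variants of the Fourier restriction norms of Bourgain and Klainerman–Machedon; see [8]. Their use with distinct speeds goes back to [9, 10].
- Zhao [1, 2] observed that each contraction of a noise with itself passes through the propagator of the other speed.
- The survival of a mass term under logarithmically weak noise, which underlies Theorem 2, appears for other equations in [11, 12].

From probability we use Wick's formula, the isometry for multiple Wiener integrals, and hypercontractivity [13]. The last says that $\|X\|_{L^p}\le(p-1)^{n/2}\|X\|_{L^2}$ on the $n$-th chaos, for $p\ge2$. We also use Gaussian concentration [14]: if $Y$ is an almost surely finite supremum of countably many centered jointly Gaussian variables with variances at most $v$, then $\mathbb P(Y>\mathbb EY+\lambda)\le e^{-\lambda^2/(2v)}$.

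## 2. Two cones

Write $z=(t,x)$, with dual variable $\zeta=(\tau,k)$. Hats denote space-time Fourier transforms. The space $H(\mu)$ has norm $\|\mu\hat f\|_{L^2(\mathbb R^4)}$. From now on $H^r=H(\langle\zeta\rangle^r)$, and spatial Sobolev spaces carry a subscript $x$. Set
$$
d_a(\zeta)=1+\big||\tau|-c_a|k|\big|,\qquad d=\min(d_1,d_2).
$$
These functions are even and Lipschitz. Since $d_1+d_2\ge|c_1-c_2||k|$, we have
$$
\max(d_1,d_2)\sim\langle\zeta\rangle,\qquad\text{and also}\qquad \langle\zeta\rangle\lesssim\langle k\rangle d_a. \tag{2}
$$

For a pair $L=(L_1,L_2)$ of dyadic integers, let $\Pi_L$ be the sharp Fourier projection onto
$$
S_L=\{L_1\le d_1<2L_1,\ L_2\le d_2<2L_2\}.
$$
We write $N=\max(L_1,L_2)$ and $\ell=\min(L_1,L_2)$, and use $N',\ell'$ for a second pair $L'$. Then
$$
\langle\zeta\rangle\sim N\ \text{ and }\ d\sim\ell\ \text{ on }S_L,\qquad |S_L|\lesssim N^3\ell. \tag{3}
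$$
Let $P_M$ be the sum of the $\Pi_L$ with $N=M$.

**Lemma 3.** Let $B\subset\mathbb R^3$ be any ball of radius $\rho\ge1$, let $A_1,A_2\ge1$, and let $\nu>1$. Uniformly in $\zeta$,
$$
\big|\{\zeta'\in\mathbb R\times B:\ d_1(\zeta')\le A_1,\ d_2(\zeta-\zeta')\le A_2\}\big|\lesssim\rho^2A_1A_2, \tag{4}
$$
$$
\int_{\mathbb R\times B}d_1(\zeta')^{-\nu}d_2(\zeta-\zeta')^{-\nu}\,d\zeta'\lesssim\rho^2. \tag{5}
$$
If $\alpha,\alpha'>0$ and $\alpha+\alpha'<2$, then
$$
\big(\langle\cdot\rangle^{\alpha-2}d_1^{-\nu}\big)*\big(\langle\cdot\rangle^{\alpha'-2}d_2^{-\nu}\big)(\zeta)\lesssim\langle\zeta\rangle^{\alpha+\alpha'-2}. \tag{6}
$$

*Proof.* The substitution $\zeta'\mapsto\zeta-\zeta'$ lets us assume $c_1>c_2$. For fixed $k'$, the admissible $\tau'$ in (4) have measure $O(\min(A_1,A_2))$. There are none unless
$$
\big|\tau\pm c_1|k'|\pm c_2|k-k'|\big|\le A_1+A_2
$$
for some choice of signs. Along each ray from the origin, the expression inside the absolute value is monotone, with slope at least $c_1-c_2$ in modulus. So the admissible radii on each ray have measure $O(A_1+A_2)$.

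The solid angle of the rays meeting $B$, multiplied by $\sup_B|k'|^2$, is $O(\rho^2)$. Polar coordinates now give (4), and dyadic summation gives (5).

By (5), the region $\langle\zeta'\rangle\sim N$, $\langle\zeta-\zeta'\rangle\sim N'$ contributes $O(N^\alpha N'^{\alpha'}\max(N,N')^{-2})$ to (6). It is empty unless $\max(N,N')\gtrsim\langle\zeta\rangle$. Summation proves (6). ∎

Let $\omega_a=(m_a^2+c_a^2|k|^2)^{1/2}$ and $K_a(t,k)=\sin(t\omega_a)/\omega_a$. Let $S_a(t)y$ be the free solution with data $y$. Fix $\theta\in C_c^\infty(\mathbb R)$ equal to one on $[-2,2]$.

Let $G_a$ be $\theta(t)$ times the forward fundamental solution of $\Box_a$. In three space dimensions this is a finite measure with compact support in $\{|x|\le c_at\}$. Put $J_aF=G_a*F$. If $F$ is supported in $\{t\ge0\}$, then $J_aF$ is its Duhamel integral for $t<2$.

**Lemma 4.** Uniformly for bounded masses,
$$
|\hat G_a|\lesssim\langle\zeta\rangle^{-1}d_a^{-1}. \tag{7}
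$$
For a time interval $I$ and $0\le s<1/2$,
$$
\|1_If\|_{L^2}\lesssim|I|^s\|f\|_{H(d^s)},\qquad \|1_If\|_{H(d^{-s})}\lesssim|I|^s\|f\|_{L^2}. \tag{8}
$$

*Proof.* Let $g(\tau)=\int_0^\infty\theta(t)e^{-it\tau}dt$. Then $|g|\lesssim\langle\tau\rangle^{-1}$, $|g'|\lesssim\langle\tau\rangle^{-2}$, and
$$
\hat G_a=\frac{g(\tau-\omega_a)-g(\tau+\omega_a)}{2i\omega_a}.
$$
If $\omega_a\ge\max(1,|\tau|/2)$, use the bound on $g$ and $|\omega_a-c_a|k||\le m_a$. Otherwise the mean value theorem gives $|\hat G_a|\lesssim\langle\zeta\rangle^{-2}$. This proves (7).

For (8), split $\hat f$ into four pieces, on each of which $d\sim\langle\tau\pm c_a|k|\rangle$ with a fixed index and sign. For fixed $k$, remove the oscillation $e^{\mp ic_a|k|t}$. Then apply Hölder's inequality in time and the embedding $H^s(\mathbb R)\subset L^{2/(1-2s)}(\mathbb R)$. This gives the first bound, and the second is its dual. ∎

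## 3. Product estimates

Fix $0<s\le1/10$ and put $b=\frac12+s$. Define
$$
X_a^r=H(\langle k\rangle^rd_a^b),\qquad \mathcal Y=H(\mu_1+\mu_2),
$$
$$
\mu_1=\langle\zeta\rangle^{s-1}d^{\,s-1/2},\qquad \mu_2=\langle\zeta\rangle^{(s-1)/2}\langle k\rangle^{-2}.
$$
Since $b>1/2$, we have $X_a^r\subset C_tH_x^r$. The weight $\mu_2$ is used only to obtain continuity of time derivatives. Let $\mathcal Y_+$ be the closed subspace of $\mathcal Y$ consisting of distributions supported in $\{t\ge0\}$.

We also use Banach spaces of distributions with $\hat f\in L^2_{\rm loc}$, with norms
$$
\begin{aligned}
\|f\|_{\mathcal B_a^r}&=\sup_LN^rL_a\,\ell^{-1/2}\|\Pi_Lf\|_{L^2},\\
\|f\|_{\mathcal C_a^r}&=\sup_LN^rL_a\Big(\ell^{-1/2}\|\Pi_Lf\|_{L^\infty}+N^{3/2}\|\hat f\|_{L^\infty(S_L)}\Big).
\end{aligned} \tag{9}
$$
By (3), $\mathcal C_a^r\subset\mathcal B_a^r$.

Set $\mathcal W_a=\mathcal B_a^s\cap X_a^s\cap C_t^1H_x^{-3}$. Then
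$$
\|J_aF\|_{\mathcal W_a}\lesssim\|F\|_{\mathcal Y},\qquad
\|\theta S_ay\|_{\mathcal W_a}\lesssim\|y\|_{H_x^s\times H_x^{s-1}}. \tag{10}
$$
Indeed, by (7), the $\mu_1$ norm of $F$ controls $J_aF$ with weight $\langle\zeta\rangle^sd_ad^{\,s-1/2}$. This gives the first two norms, because $1\le d\le d_a$. By (2), the $\mu_2$ norm controls $J_aF$ in $H_t^{(3+s)/2}H_x^{-3}\subset C_t^1H_x^{-3}$. The second bound in (10) holds because the Fourier transform of $\theta S_ay$ decays faster than any power of $d_a$.

Since $\mu_1+\mu_2\lesssim\langle k\rangle^{s-1}d^{-s}$, (8) also gives
$$
\|f\|_{\mathcal Y}\lesssim\|f\|_{L_t^2H_x^{s-1}},\qquad
\|1_If\|_{\mathcal Y}\lesssim|I|^s\|f\|_{L_t^2H_x^{s-1}}. \tag{11}
$$

**Lemma 5.** If $r_1,r_2\in[0,1)$ and $r_1+r_2>0$, then
$$
\|w_1w_2\|_{L_t^2H_x^{r_1+r_2-1}}\lesssim\|w_1\|_{X_1^{r_1}}\|w_2\|_{X_2^{r_2}}.
$$

*Proof.* Let $\Delta_M$ project onto $M\le\langle k\rangle<2M$. Cauchy–Schwarz and (5), with $\nu=2b$, give
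$$
\|\Delta_M(\Delta_{N_1}w_1\,\Delta_{N_2}w_2)\|_{L^2}
\lesssim\min(M,N_1,N_2)\,\|\Delta_{N_1}w_1\|_{X_1^0}\|\Delta_{N_2}w_2\|_{X_2^0}.
$$
To obtain the factor $M$, first divide both spatial frequency supports into cubes of side $M$. Each cube interacts with only $O(1)$ others.

Now insert the Sobolev weights. The resulting factor is $(N_1/N_2)^{1-r_1}$ when $N_1\lesssim N_2\sim M$, and symmetrically with the indices exchanged. It is $(M/N_1)^{r_1+r_2}$ when $M\ll N_1\sim N_2$. These factors are geometrically summable, and Cauchy–Schwarz finishes the proof. ∎

The next lemma is the main deterministic estimate. In both of its cases, $r+r'$ is only slightly larger than $-1$.

**Lemma 6.** Let $(r,r')$ be $(2s-1,s)$ or $(s-\frac12,s-\frac12)$. The series
$$
fg:=\sum_{M,L,L'}P_M(\Pi_Lf\,\Pi_{L'}g)
$$
converges absolutely in $\mathcal Y$, and
$$
\|fg\|_{\mathcal Y}\lesssim\|f\|_{\mathcal C_1^r}\|g\|_{\mathcal B_2^{r'}}.
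$$
The same holds with the indices exchanged. If $f,g\in L^2$, the sum is the pointwise product.

*Proof.* Normalize both norms to one. Let $A$ be a term of the series and let $\bar N=\max(N,N')$. Then $A=0$ unless $M\lesssim\bar N$, so there are $O(\log^5(2\bar N))$ nonzero terms for each $\bar N$. It suffices to prove $\|A\|_{\mathcal Y}\lesssim\bar N^{-s/2}$. Hölder's inequality gives
$$
\|A\|_{L^2}\le N^{-r}N'^{-r'}\frac{(\ell\ell')^{1/2}}{L_1L_2'}. \tag{12}
$$

*Case $M\le c\bar N$, with $c$ small.* If $A\ne0$, there are $\zeta\in S_L$ and $\zeta'\in S_{L'}$ with $|\zeta+\zeta'|\lesssim M$. Since the $d_a$ are even and Lipschitz,
$$
N\sim N',\qquad \ell'\lesssim M\ell,\qquad \ell\lesssim M\ell'.
$$
Moreover,
$$
d_1(\zeta)+d_2(\zeta')\ge d_1(\zeta)+d_2(\zeta)-CM\gtrsim\bar N.
$$
Hence $L_2'\gtrsim\bar N$ or $L_1\gtrsim\bar N$. In the first case use $L_1\ge\ell$, and in the second use $L_2'\ge\ell'$. Either way, the fraction in (12) is $O(M^{1/2}/\bar N)$.

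Since $r+r'\ge2s-1$, we get $\|A\|_{L^2}\lesssim M^{1/2}\bar N^{-2s}$. As $\mu_1+\mu_2\lesssim\langle\zeta\rangle^{(s-1)/2}$, it follows that $\|A\|_{\mathcal Y}\lesssim\bar N^{-s}$.

*Case $M\sim\bar N$.* By (12), $\|A\|_{L^2}\le\bar N^{1-2s}$, so $\|A\|_{H(\mu_1)}\lesssim\bar N^{-s}$. For the other weight, Cauchy–Schwarz and (4) give
$$
|\hat A(\zeta)|^2\lesssim\|\hat f\|_{L^\infty(S_L)}^2\,N^2L_1L_2'\int_{S_L}|\widehat{\Pi_{L'}g}(\zeta-\zeta')|^2\,d\zeta'.
$$
Each section of $S_L$ with $k'$ fixed has length $O(L_1)$. Integrating in $\tau$ and using (9), we obtain
$$
\sup_k\int|\hat A(\tau,k)|^2d\tau\lesssim N^{-2r-1}N'^{-2r'}\le\bar N^{1-2s}.
$$
Since $\langle k\rangle^{-4}$ is integrable on $\mathbb R^3$, this gives $\|A\|_{H(\mu_2)}^2\lesssim\bar N^{-s}$.

Finally, if $f,g\in L^2$, then $P_{\le N}f\,P_{\le N}g$ converges in $L^1$ to the pointwise product. ∎

## 4. The deterministic problem

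Let $\mathcal E$ be the closure, in $\mathcal C_1^{2s-1}\times\mathcal C_2^{2s-1}\times\mathcal Y$, of those triples whose entries are $L^2$ functions supported in $\{t\ge0\}$. For $\Xi=(Z_1,Z_2,\mathcal R)\in\mathcal E$, consider
$$
F=\mathcal R+Z_1w_2+Z_2w_1+1_{[0,T]}w_1w_2,\qquad w_a=f_a+J_aF, \tag{13}
$$
where $f_a=\theta S_ay_a$. In this section the data are measured in $H_x^s\times H_x^{s-1}$.

**Proposition 7.** For every $A\ge1$ there are $\delta,T_0\in(0,1]$ with the following property. If $\|y\|\le A$, $\|\Xi\|\le2\delta$ and $T\le T_0$, then (13) has exactly one solution $F\in\mathcal Y_+$. On this set of data, the map
$$
(\Xi,y)\longmapsto(F,w_1,w_2)\in\mathcal Y\times\mathcal W_1\times\mathcal W_2
$$
is Lipschitz.

*Proof.* By approximation, a product $Z_aw$ is supported in $\{t\ge0\}$, and it vanishes for $t<t_0$ whenever $w$ does. So the right side of (13) maps $\mathcal Y_+$ to itself.

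By (10), (11) and Lemmas 5 and 6, its norm and its Lipschitz constant on the unit ball are at most $C_A(\delta+T^s)$. For small $\delta$ and $T_0$ it is a contraction of that ball. The same bilinear bounds give the Lipschitz dependence.

It remains to prove uniqueness outside the unit ball. Call a linear operator *causal* if, for every $t_0$, it preserves the property of vanishing for $t<t_0$. The difference $H$ of two solutions satisfies
$$
H=\mathcal LH+1_{[0,T]}QH,
$$
where
$$
\mathcal LH=Z_1J_2H+Z_2J_1H,\qquad QH=w_1J_2H+w_2'J_1H,
$$
and the prime refers to the second solution. Both operators are causal, $Q:\mathcal Y\to L_t^2H_x^{s-1}$ is bounded, and we may assume $\|\mathcal L\|\le1/2$.

Suppose $H$ vanishes for $t<t_0$. Put $I=[t_0,t_0+\lambda]\cap[0,T]$ and $E=(1-\mathcal L)^{-1}1_IQ$. By (11), $\|E\|\le1/2$ for some $\lambda>0$ independent of $t_0$. The distribution
$$
(1-E)H=(1-\mathcal L)^{-1}1_{[0,T]\setminus I}\,QH
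$$
vanishes for $t<t_0+\lambda$. So does $H$, because Neumann series of causal operators are causal. After finitely many steps from $t_0=0$ we get $1_{[0,T]}QH=0$, and hence $H=0$. ∎

**Regularity for smooth inputs.** Suppose that $Z_a$ and $\mathcal R$ are compactly supported functions whose spatial derivatives of all orders are continuous. Suppose also that $f_a\in\bigcap_nH^n$. Then any solution of (13) with $w_a\in X_a^{r_a}$, for exponents as in Lemma 5, has $w_a\in C^2([0,T]\times\mathbb R^3)$.

Indeed, Lemma 5 gives $F\in L_t^2H_x^{r_1+r_2-1}$, and (7) then gives $w_a\in X_a^{r_1+r_2}$. Iteration reaches every exponent below $2$. The algebra property of $H_x^r$, $r>3/2$, then gives all exponents. Thus $F\in C([0,T];H_x^n)$ for every $n$, which proves the claim. A constant in front of $w_1w_2$ does not affect this argument.

## 5. Stochastic estimates

In this section a *field* is a continuous random function $X$ on $\mathbb R^4$ with values in a fixed Wiener chaos of order $n\le3$, such that $z\mapsto X(z)\in L^2(\Omega)$ is bounded and continuous. We say that $X$ has *spectral bound* $q$ if
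$$
\mathbb E|\langle X,f\rangle|^2\lesssim\int q\,|\hat f|^2\,d\zeta\qquad\text{for all } f\in\mathcal S(\mathbb R^4).
$$
Testing against an approximate identity gives $\mathbb E|X(z)|^2\lesssim\int q$. Also, $J_aX$ has spectral bound $|\hat G_a|^2q$. Put
$$
q_a^\gamma=\langle\zeta\rangle^{2\gamma-2}d_a^{-2}.
$$
By (3), and since $\int d_a^{-2}d\tau\lesssim1$,
$$
\int_{S_L}q_a^\gamma\lesssim N^{2\gamma+1}\ell L_a^{-2},\qquad
\int_{\langle\zeta\rangle\sim N}\langle k\rangle^{2r}q_a^\gamma\lesssim N^{2\gamma+1+2r}\quad(r>-\tfrac32). \tag{14}
$$

**Lemma 8.** Let $X$ have an even spectral bound $q$ with $q(\zeta+\zeta')\le C\langle\zeta'\rangle^Cq(\zeta)$. Let $\chi\in C_c^\infty(\mathbb R^4)$ and $2\le p<\infty$. For a multiplier $\mu$ put $v_\mu=(\int|\mu|^2q)^{1/2}$.

(a) $\|\chi X\|_{L^p(\Omega;H(\mu))}\lesssim_pv_\mu$.

(b) If $\mu$ is bounded and supported in $\{\langle\zeta\rangle\lesssim N\}$, then, with a constant independent of $p$,
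$$
\|\mu(D)(\chi X)\|_{L^p(\Omega\times\mathbb R^4)}+N^{-4/p}\|\mu(D)(\chi X)\|_{L^p(\Omega;L^\infty)}\lesssim p^{n/2}v_\mu.
$$

(c) If $q=q_a^\gamma$ and $r<-\frac12-\gamma$, then $\|\chi X\|_{L^p(\Omega;\mathcal C_a^r)}\lesssim_p1$. If also $0\le\gamma<\frac12$, the same bound holds in $C_tH_x^r(B_R)\cap C_t^1H_x^{-3}(B_R)$.

*Proof.* By the assumption on $q$, multiplication by $\chi$ is bounded on $H(q^{1/2})$. So $\chi X$ has spectral bound $q$. Testing $X$ against $\chi e^{-iz\cdot\zeta}$ gives
$$
\mathbb E|\widehat{\chi X}(\zeta)|^2\lesssim q(\zeta). \tag{15}
$$
Minkowski's inequality and hypercontractivity give (a).

For (b), let $e(z)=\mathbb E|\mu(D)(\chi X)(z)|^2$. The spectral bound gives $\sup e\lesssim v_\mu^2$, and (15) gives $\int e\lesssim v_\mu^2$. Hence $\int e^{p/2}\le(Cv_\mu)^p$. Apply hypercontractivity, and then Bernstein's inequality.

For (c), we may take $p$ large. The $L^\infty$ part of (9) follows by summing (b) over $L$ and using (14). For the Fourier part, write $\chi X=\tilde\chi\chi X$ with $\tilde\chi\in C_c^\infty$. Hölder's inequality in the corresponding convolution gives
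$$
|\widehat{\chi X}(\zeta)|\lesssim\langle\zeta\rangle^\varepsilon q(\zeta)^{1/2}\,\big\|\langle\cdot\rangle^{-\varepsilon}q^{-1/2}\widehat{\chi X}\big\|_{L^p}.
$$
By (15), the last norm has bounded $p$-th moment when $\varepsilon p>4$. Choose $\varepsilon<-\frac12-\gamma-r$.

For the last assertion we may assume $r>-3/2$. Apply (b) to the multipliers $\langle k\rangle^r$ and $\tau\langle k\rangle^{-3}$, restricted to $\langle\zeta\rangle\sim N$. By (14) and (2), $v_\mu^2$ is $O(N^{2\gamma+1+2r})$ and $O(N^{2\gamma-1})$, respectively. So the dyadic series for $\langle D_x\rangle^r(\chi X)$ and $\langle D_x\rangle^{-3}\partial_t(\chi X)$ converge uniformly on $\mathbb R^4$. Their terms are uniformly continuous, and the local Sobolev bounds follow. ∎

Since the inequality on $r$ in (c) is strict, $P_{\le N}(\chi X)\to\chi X$ in $\mathcal C_a^r$. In particular, these random variables are strongly measurable.

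Now let $\beta_*<1/2$ and $\sigma>0$. Choose $s>0$ with $5s\le\frac12-\beta_*$ and $s\le\sigma$, and put
$$
\beta=\tfrac12-3s\ \ge\ \beta_*+2s.
$$
Fix $\chi\in C_c^\infty(\mathbb R^4)$ equal to one near $D_{R,1}$. For $0<T\le1$ and a cutoff $\pi_\Lambda$, define
$$
\Psi_a=J_a\big(1_{[0,T]}\pi_\Lambda(D_x)\xi_a\big),\qquad\Theta=\Psi_1\Psi_2,\qquad V_a=J_a\Theta,
$$
$$
Z_a=\chi(\Psi_a+V_a),\qquad\mathcal R=\chi(\Psi_1V_2+\Psi_2V_1)+(\chi V_1)(\chi V_2).
$$
These functions vanish for $t\le0$, and all their spatial derivatives are continuous. Write $\Xi_{\Lambda,T}=(Z_1,Z_2,\mathcal R)$.

**Proposition 9.** There is an $\mathcal E$-valued random variable $\Xi_T$, independent of the cutoff family, such that for every $p<\infty$
$$
\|\Xi_T\|_{L^p(\Omega;\mathcal E)}\lesssim_pT^s,\qquad
\|\Xi_{\Lambda,T}-\Xi_T\|_{L^p(\Omega;\mathcal E)}\lesssim_pT^s\Lambda^{-s}.
$$

*Proof.* We allow each occurrence of a noise to have its own bounded, compactly supported profile $h$. Put $[h]=\sup_k\langle k\rangle^{s-\beta}|h(k)|$. Each norm estimate below carries one factor $T^s[h]$ for each occurrence of a noise, and we omit these factors.

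For $\Lambda\le\Lambda'$ and any two cutoff families,
$$
[\pi_\Lambda h_a]\lesssim1,\qquad[(\pi_\Lambda-\pi'_{\Lambda'})h_a]\lesssim\Lambda^{-s}.
$$
By multilinearity, the estimates below therefore give both the uniform bound and the Cauchy property, with the stated rate.

*Linear terms.* The Wiener kernel of $\langle\Psi_a,f\rangle$ is $1_{[0,T]}$ times a function whose Fourier transform has modulus $|h\hat G_a\hat f|$. By (8), multiplication by $1_{[0,T]}$ maps $H^s$ to $L^2$ with norm $O(T^s)$. So $\Psi_a$ has spectral bound $q_a^\beta$. Lemma 8 and (14) bound all moments of $\chi\Psi_a$ in
$$
\mathcal C_a^{2s-1}\cap L_t^2H_x^{s-1}. \tag{16}
$$

*Quadratic terms.* By independence, $\langle\Theta,f\rangle$ is a double Wiener integral. Take $f$ real. Before the time cutoffs are applied, the Fourier transform of its kernel has modulus
$$
|\hat f(\zeta_1+\zeta_2)|\,|h\hat G_1(\zeta_1)|\,|h'\hat G_2(\zeta_2)|.
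$$
Apply the bound on $1_{[0,T]}$ in each variable. By (6), $\Theta$ has spectral bound
$$
q_1^\beta*q_2^\beta\lesssim\langle\zeta\rangle^{4\beta-2}=\langle\zeta\rangle^{-12s}.
$$
Hence $V_a$ has spectral bound $q_a^{-6s}$, and $\chi V_a$ has bounded moments in $\mathcal C_a^{s-1/2}$. This completes the estimate of $Z_a$. Lemma 6 then bounds $(\chi V_1)(\chi V_2)$ in $\mathcal Y$.

*Cubic terms.* By symmetry it suffices to treat $\Psi_1J_2(\Psi_1'\Psi_2)$, where the prime allows a different profile. Wick's formula gives
$$
\Psi_1J_2(\Psi_1'\Psi_2)=\Gamma+\mathcal M\Psi_2.
$$
Here $\Gamma$ lies in the third chaos, and $\mathcal M$ is the deterministic operator
$$
\mathcal Mf(z)=\int\mathbb E[\Psi_1(z)\Psi_1'(z-z')]\,f(z-z')\,G_2(dz').
$$

Before time cutoffs and symmetrization, the Fourier transform of the kernel of $\langle\Gamma,f\rangle$ has modulus
$$
|\hat f(\zeta_1+\zeta_2+\zeta_3)|\,|h\hat G_1(\zeta_1)|\,|\hat G_2(\zeta_2+\zeta_3)|\,|h'\hat G_1(\zeta_2)|\,|h''\hat G_2(\zeta_3)|.
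$$
Symmetrization does not increase the $L^2$ norm. By (6), $\Gamma$ therefore has spectral bound
$$
q_1^\beta*q_2^{-6s}\le q_1^\beta*q_2^{s/2}\lesssim\langle\zeta\rangle^{-1-5s}.
$$
This is integrable against $\mu_1^2$, because $\int_{\langle\zeta\rangle\sim N}\mu_1^2\lesssim N^{1+4s}$. It is also integrable against $\mu_2^2$. Lemma 8(a) bounds $\chi\Gamma$ in $\mathcal Y$.

To estimate $\mathcal M$, take real test functions $f,g$. Then
$$
\langle\mathcal Mf,g\rangle=\mathbb E\langle J_2(\Psi_1'f),\Psi_1g\rangle,\qquad
\mathbb E|\widehat{\Psi_1g}|^2\lesssim q_1^\beta*|\hat g|^2,
$$
and the analogous bound holds for $\Psi_1'f$. Plancherel's theorem and Cauchy–Schwarz give
$$
|\langle\mathcal Mf,g\rangle|\lesssim\big\||\hat G_2|*q_1^\beta\big\|_{L^\infty}\|f\|_{L^2}\|g\|_{L^2}.
$$
We have $|\hat G_2|\lesssim\langle\zeta\rangle^{s-1}d_2^{-1-s}$. So the convolution is bounded, by (6) with $\alpha=2\beta$ and $\alpha'=\nu=1+s$.

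Thus $\mathcal M$ is bounded on $L^2$. It commutes with spatial translations, so it obeys the same bound on $L_t^2H_x^{s-1}$. Since $G_2$ has compact support, $\chi\mathcal M\Psi_2=\chi\mathcal M(\tilde\chi\Psi_2)$ for a fixed $\tilde\chi\in C_c^\infty$. Now (16) and (11) bound this term in $\mathcal Y$. ∎

## 6. Proof of Theorem 1

Take $A=\|y\|_{H_x^s\times H_x^{s-1}}+1$ in Proposition 7. The data $y_\Lambda=\pi_\Lambda(D_x)y$ converge to $y$ in this norm. Let
$$
\Omega_T=\{\|\Xi_T\|_{\mathcal E}\le\delta\}.
$$
Proposition 9 and Markov's inequality give $\mathbb P(\Omega_T^c)\lesssim_nT^n$ for every $n$. Let $T_R$ be the largest $T=2^{-j}\le T_0$ for which $\Omega_T$ occurs, and set $T_R=0$ on the null event where there is none. This time has the stated tail bound. It takes countably many values, so it suffices to work on $\Omega_T$ with $T$ fixed.

Let $F$ solve (13) with data $(\Xi_T,y)$. Proposition 7 gives part 3.

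When $\|\Xi_{\Lambda,T}-\Xi_T\|\le\delta$ and $\|y_\Lambda\|\le A$, there is also a solution $F_\Lambda$ with data $(\Xi_{\Lambda,T},y_\Lambda)$, and
$$
\|F_\Lambda-F\|_{\mathcal Y}+\sum_a\|w_{a,\Lambda}-w_a\|_{\mathcal W_a}\lesssim\|\Xi_{\Lambda,T}-\Xi_T\|+\|y_\Lambda-y\|. \tag{17}
$$
The right side tends to zero in probability. By Proposition 9 with $sp>1$ and Borel–Cantelli, it tends to zero almost surely along $\Lambda\in\mathbb N$.

Put $u_{a,\Lambda}=\Psi_{a,\Lambda}+V_{a,\Lambda}+w_{a,\Lambda}$. On $D_{R,T}$, where $\chi=1$, equation (13) gives
$$
u_{1,\Lambda}u_{2,\Lambda}=\Theta_\Lambda+F_\Lambda,\qquad
\Box_au_{a,\Lambda}=\pi_\Lambda(D_x)\xi_a+\Theta_\Lambda+F_\Lambda.
$$
By the regularity statement in Section 4, this is the classical solution of $(1)_\Lambda$.

It remains to pass to the limit in $\Psi_{a,\Lambda}$ and $V_{a,\Lambda}$. For small $\varepsilon>0$ and $\Lambda\le\Lambda'$, the differences between cutoffs $\Lambda$ and $\Lambda'$ have spectral bounds $\Lambda^{-\varepsilon}q_a^{\beta_*+\varepsilon/2}$ and $\Lambda^{-2s}q_a^0$, respectively. This holds even if the two cutoffs come from different families. By Lemma 8(c), both fields converge in the space of part 1, at a polynomial rate in every moment. In particular they converge almost surely along the integers.

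Together with (17), this proves that $u_{a,\Lambda}$ converges as claimed. Convergence in $C_t^1H_x^{-3}$ identifies the Cauchy data. Finally, $\Theta_\Lambda=\Box_1V_{1,\Lambda}$ converges in distributions on $(0,T)\times B_R$. So the products converge to $\mathcal N=\Theta+F$, and the equations pass to the limit. ∎

## 7. Proof of Theorem 2

We rescale to the time scale $T_\Lambda$. There, multiplication by the stochastic convolution has operator norm $O(\sqrt\eta)$. The second term of the resulting Neumann series has mean of order $\eta$, while the tail is $O(\eta^{3/2})$.

### Step 1. A multiplier bound without logarithmic loss

Define
$$
\mathcal X_*=H(\langle\zeta\rangle^{1/4}d_2^{3/4}),\qquad\mathcal Y_*=H(\langle\zeta\rangle^{-3/4}d_2^{-1/4}).
$$
Then $H^{-3/4}\subset\mathcal Y_*\subset H^{-1}$ and $\mathcal X_*\subset X_2^{1/4}$. By (7) and Lemma 5,
$$
J_2:\mathcal Y_*\to\mathcal X_*,\qquad J_1:\mathcal Y_*\to X_1^0,\qquad
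\|1_{[0,1]}w_1w_2\|_{\mathcal Y_*}\lesssim\|w_1\|_{X_1^0}\|w_2\|_{\mathcal X_*}. \tag{18}
$$

For $\psi\in L^2$ put $\psi_N=\sum_{L_1\le L_2=N}\Pi_L\psi$. Let $\mathfrak n(\psi)=\mathfrak n_1+\mathfrak n_2+\mathfrak n_3$, where
$$
\mathfrak n_1=\sup_NN^{-1}\|\psi_N\|_{L^\infty},\qquad
\mathfrak n_2=\Big(\sum_NN^{-2}\|\psi_N\|_{L^{16}}^2\Big)^{1/2},\qquad
\mathfrak n_3=\|\psi\|_{\mathcal C_1^{-9/8}}.
$$

**Lemma 10.** $\|\psi w\|_{\mathcal Y_*}\lesssim\mathfrak n(\psi)\|w\|_{\mathcal X_*}$.

*Proof.* Normalize $\mathfrak n(\psi)=\|w\|_{\mathcal X_*}=1$.

First consider the blocks of $\psi$ with $L_1>L_2$. We have
$$
\|\Pi_L\psi\|_{L^\infty}\le N^{1/8}L_2^{1/2},\qquad\|\Pi_{L'}w\|_{L^2}\lesssim N'^{-1/4}(L_2')^{-3/4}.
$$
Let $\bar N=\max(N,N')$. If $M\sim\bar N$, these bounds show that $P_M(\Pi_L\psi\,\Pi_{L'}w)$ has $H^{-3/4}$ norm $O(\bar N^{-1/8})$. If $M\ll\bar N$, a nonzero term has $N\sim N'$ and $L_2\lesssim ML_2'$, which gives the same bound. So these terms are absolutely summable.

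It remains to estimate $\sum_{N,N'}\psi_NP_{N'}w$. On the Fourier support of $\psi_N$ we have $d_2\ge N$. Fix a small $c>0$. We use the embedding $H^{1/4}(\mathbb R^4)\subset L^{16/7}$ and its dual $L^{16/9}\subset H^{-1/4}$.

*Terms with $N'\le cN$.* The output has $d_2\sim\langle\zeta\rangle\sim N$. By almost orthogonality, the squared $\mathcal Y_*$ norm of their sum is at most
$$
C\sum_NN^{-2}\|\psi_N\|_{L^{16}}^2\|P_{\le cN}w\|_{L^{16/7}}^2\lesssim1.
$$

*Terms with $N'>cN$ and output $M\ge cN'$.* Here $M\sim N'$, and $\sum_{N<N'/c}\|\psi_N\|_{L^\infty}\lesssim N'$. The squared $H^{-3/4}$ norm of their sum is at most
$$
C\sum_{N'}N'^{1/2}\|P_{N'}w\|_{L^2}^2\lesssim1.
$$

*Terms with $N'>cN$ and output $M<cN'$.* Here $N\sim N'$, and only the part of $P_{N'}w$ with $d_2\ge N/2$ contributes. That part has $L^2$ norm $O(N^{-1}\|P_{N'}w\|_{\mathcal X_*})$. The $H^{-1/4}$ norm of the sum is therefore at most
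$$
C\sum_{N\sim N'}N^{-1}\|\psi_N\|_{L^{16}}\|P_{N'}w\|_{\mathcal X_*}\lesssim1.\qquad∎
$$

### Step 2. Rescaling

Write $T=T_\Lambda$, so that $T^3\log\Lambda=\eta$. Below, $\Lambda$ is large depending on $\eta$, and implicit constants depend on neither $\eta$ nor $\Lambda$. Fix $x_0\in\mathbb R^3$ and write
$$
T^2u_{1,\Lambda}(Tt,x_0+Tx)=\Psi+T^2w_1,\qquad u_{2,\Lambda}(Tt,x_0+Tx)=w_2,
$$
where $\Psi$ is the correspondingly rescaled stochastic convolution.

From now on $\Box_a,J_a,G_a,K_a,\omega_a$ are taken with masses $Tm_a$. All preceding estimates are uniform in these masses. For $0<t<1$ the system becomes
$$
\Box_aw_a=(\Psi+T^2w_1)w_2,\qquad a=1,2. \tag{19}
$$
By the scaling of white noise, we may take $\Psi=J_1(1_{[0,1]}\tilde h(D_x)\tilde W)$, where $\tilde W$ is a white noise and
$$
\tilde h(k)^2=T^3(T^2+|k|^2)^{1/2}\,\pi_\Lambda(k/T)^2.
$$
The law of $\Psi$ does not depend on $x_0$. It has spectral bound
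$$
q=T^3\min(\langle\zeta\rangle,\Lambda)\,\langle\zeta\rangle^{-2}d_1^{-2}\le T^3q_1^{1/2}.
$$
This bound satisfies the hypothesis of Lemma 8 uniformly, and
$$
N^{-2}\int_{\langle\zeta\rangle\sim N}q\lesssim T^3\min(1,\Lambda/N). \tag{20}
$$

### Step 3. The multiplier is small

Fix $\chi\in C_c^\infty(\mathbb R^4)$ equal to one near $D_{1,1}$, and put $\psi=\chi\Psi$. We claim that, for a suitable constant $C$,
$$
\mathbb P\big(\mathfrak n(\psi)>C\sqrt\eta\big)\lesssim(\log\Lambda)^{-2}. \tag{21}
$$

For $\mathfrak n_1$, apply Lemma 8(b) with $p=\log\Lambda\ge16$. Since $\Lambda^{4/p}=e^4$, (20) gives
$$
N^{-1}\|\psi_N\|_{L^p(\Omega;L^\infty)}\lesssim\sqrt\eta\,\min(1,\Lambda/N)^{1/4}.
$$
Summing $p$-th powers gives $\|\mathfrak n_1\|_{L^p(\Omega)}\lesssim\sqrt\eta$. By Markov's inequality, $\mathbb P(\mathfrak n_1>C\sqrt\eta)\le\Lambda^{-1}$.

For $\mathfrak n_2$, Lemma 8(b) with $p=16$ and (20) give $\mathbb E\mathfrak n_2^2\lesssim T^3\log\Lambda=\eta$. By duality, $\mathfrak n_2$ is a countable supremum of Gaussian variables
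$$
\sum_NN^{-1}\langle\psi_N,g_N\rangle,\qquad\sum_N\|g_N\|_{L^{16/15}}^2\le1.
$$
The $\psi_N$ have disjoint Fourier supports. By the spectral bound and the inequalities of Hölder and Hausdorff–Young, each variance is at most
$$
C\sum_NN^{-2}\|q1_{\langle\zeta\rangle\sim N}\|_{L^{8/7}}\|\hat g_N\|_{L^{16}}^2\lesssim T^3.
$$
Here we used (20) and $q\le T^3$. Gaussian concentration gives $\mathbb P(\mathfrak n_2>C\sqrt\eta)\le e^{-c\eta/T^3}=\Lambda^{-c}$.

Finally, Lemma 8(c) gives $\mathbb E\mathfrak n_3^4\lesssim T^6$. Hence $\mathbb P(\mathfrak n_3>\sqrt\eta)\lesssim(\log\Lambda)^{-2}$, and (21) follows.

### Step 4. Expansion of the solution

Let $f_a$ be $\chi$ times the free solution of the original problem with data $\pi_\Lambda(D_x)y_a$, evaluated at $(Tt,x_0+Tx)$. The data are smooth, and $\|\pi_\Lambda(D_x)\phi-\phi\|_{L^\infty}\lesssim\Lambda^{-1}\le T$. Therefore, uniformly in $x_0$,
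$$
\|f_1\|_{H^1}\lesssim1,\qquad\|f_2-\phi(x_0)\chi\|_{H^1}\lesssim T.
$$
Note that $H^1$ embeds in both $X_1^0$ and $\mathcal X_*$.

Suppose $\mathfrak n(\psi)\le C\sqrt\eta$. For small $\eta$, Lemma 10 and (18) allow us to solve
$$
F=\psi w_2+T^21_{[0,1]}w_1w_2,\qquad w_a=f_a+J_aF
$$
by contraction in the unit ball of $\mathcal Y_*$, among distributions supported in $\{t\ge0\}$. By the regularity statement in Section 4, this gives the classical solution of (19) on $D_{1,1}$.

The operator $\mathcal Kw=J_2(\psi w)$ has norm $O(\sqrt\eta)$ on $\mathcal X_*$. In that space, $w_2=\phi(x_0)\chi+\mathcal Kw_2+O(T)$. Hence
$$
w_2=\phi(x_0)\big(\chi+\mathcal K\chi+\mathcal K^2\chi\big)+O(\eta^{3/2}+T)\quad\text{in }\mathcal X_*\subset C_tL_x^2.
$$
Put $U=J_2\Psi+J_2(\Psi J_2\Psi)$. By finite propagation speed, the bracket equals $1+U$ on $D_{1,1}$. Thus
$$
\|w_2(1)-\phi(x_0)(1+U(1))\|_{L^2(B_1)}\lesssim\eta^{3/2}+T. \tag{22}
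$$

### Step 5. The limit of $U$

We show that
$$
\mathbb E|U(1,x)-\kappa\eta|^2\longrightarrow0\qquad(\Lambda\to\infty). \tag{23}
$$
The left side does not depend on $x$ or $x_0$.

*The variance.* Since $d_1d_2\sim\langle\zeta\rangle d$,
$$
\int|\hat G_2|^2q\lesssim T^3\int\langle\zeta\rangle^{-5}d^{-2}\lesssim T^3.
$$
So $J_2\Psi$ has variance $O(T^3)$. As in Proposition 9, the second-chaos part of $\Psi J_2\Psi$ has spectral bound $q*(|\hat G_2|^2q)$. The variance of $J_2(\Psi J_2\Psi)$ is therefore at most
$$
C\,\big\||\hat G_2|^2*q\big\|_{L^\infty}\int|\hat G_2|^2q\lesssim T^6,
$$
by (6) with $\alpha=1$ and $\alpha'=\frac12$.

*The mean.* For $0\le t\le1$, the Itô isometry gives
$$
\mathbb E[\Psi J_2\Psi](t,x)=\frac1{(2\pi)^3}\int\tilde h(k)^2\int_0^tK_1(r,k)\,(K_1*K_2)(r,k)\,dr\,dk,
$$
where $*$ is convolution on the positive time axis. The inner integral is bounded for bounded $k$. For large $|k|$ we have
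$$
K_1*K_2=\frac{K_1-K_2}{\omega_2^2-\omega_1^2},\qquad
\int_0^tK_1^2\,dr=\frac t{2\omega_1^2}+O(|k|^{-3}),\qquad
\int_0^tK_1K_2\,dr=O(|k|^{-3}).
$$
The last estimate uses $|\omega_1\pm\omega_2|\gtrsim|k|$. So the inner integral equals
$$
\frac t{2c_1^2(c_2^2-c_1^2)|k|^4}+O(|k|^{-5}).
$$
The error term and the bounded frequencies contribute $O(T^3)$. Moreover,
$$
\int_{|k|\ge1}\tilde h(k)^2|k|^{-4}dk=4\pi T^3\log(T\Lambda)+O(T^3)=4\pi\eta+o(1).
$$
Hence $\mathbb E[\Psi J_2\Psi](t,x)=6\kappa\eta t+o(1)$, uniformly for $0\le t\le1$. Since $K_2(1-t,0)\to1-t$ uniformly,
$$
\mathbb EU(1,x)\longrightarrow6\kappa\eta\int_0^1t(1-t)\,dt=\kappa\eta.
$$
This proves (23).

### Step 6. Conclusion

Cover $\overline{B_R}$ by $O(T^{-3})=O(\eta^{-1}\log\Lambda)$ open balls $B(x_0,T)$. By (21), with probability tending to one, Step 4 applies at every center.

The corresponding small cones cover $D_{R,T}$, and their solutions agree on overlaps by uniqueness. So the classical solution exists on $D_{R,T}$. Rescaling (22) and using $|\phi(x)-\phi(x_0)|\lesssim T$ on each ball, we obtain
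$$
\|u_{2,\Lambda}(T)-(1+\kappa\eta)\phi\|_{L^2(B_R)}^2
\lesssim\eta^3+T^2+T^3\sum_{x_0}\|U_{x_0}(1)-\kappa\eta\|_{L^2(B_1)}^2,
$$
where $U_{x_0}$ is the field $U$ for the center $x_0$. By (23), the last term tends to zero in expectation. This proves the estimate in Theorem 2.

Suppose now that $\phi\not\equiv0$ on $B_R$. Choose $\varphi\in C_c^\infty(B_R)$ with $\langle\phi,\varphi\rangle=1$, and fix $\eta$ small enough. Since $u_{2,\Lambda}(0)\to\phi$, with probability tending to one we have
$$
|\langle u_{2,\Lambda}(T_\Lambda)-u_{2,\Lambda}(0),\varphi\rangle|\ge\tfrac12|\kappa|\eta.
$$
If a subsequence converged in probability in $C_t\mathcal D'(B_R)$, on a fixed time interval and on an event of positive probability, then the left side would tend to zero in probability on that event, because $T_\Lambda\to0$. This is a contradiction. ∎
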